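# Sharp broadcast and percolation times in mobile geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the broadcast time of the mobile scale-free graphs of Gracar and Grauer up to a factor $1+o(1)$, in every dimension and at every intensity in the ultrasmall regime. It is asymptotic to the first time by which every vertex has had a neighbour. We also find the order of $-\log\mathbb P(T_{\rm perc}>t)$ for the percolation time, with a polylogarithmic gap in one one-dimensional case. The same results hold for the mobile Gilbert graph throughout its supercritical phase.

## 1. Results

### The model

The space is $\mathbb R^d$ or the flat torus of side $n^{1/d}$. Vertices start from a Poisson process of intensity $\lambda$, carry independent uniform marks in $(0,1)$, and move as independent standard Brownian motions. One extra such vertex, the *root*, starts at the origin.

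Each pair of vertices has independent uniform variables $U^0,U^1,\dots$. At time $s\in[k,k+1)$, two vertices with marks $u,v$ at distance $r$ are adjacent in the graph $\mathcal G_s$ if $U^k<p(u,v,r)$. The kernel $p$ is symmetric in the marks and nonincreasing in $r$. We treat two models.

**(S) Scale-free graphs** [5]. Here $d\ge1$, $\lambda>0$, $\delta>1$, $\frac{\delta}{\delta+1}<\gamma<1$, and for some $\alpha,\kappa>0$,
$$\alpha\min\{1,(u\wedge v)^{-\gamma\delta}r^{-\delta d}\}\le p(u,v,r)\le\kappa(uv)^{-\gamma\delta}r^{-\delta d}.\tag{1}$$
This covers the two examples of [5], the soft Boolean model and the age-dependent random connection model.

**(G) Gilbert graphs** [9]. Here $d\ge2$, $p=\mathbf 1\{r\le1\}$, and $\lambda$ exceeds the percolation threshold $\lambda_c$.

A message passes along any finite path whose edges are present at nondecreasing times. On the torus, $T_{\rm bc}$ is the time for a message from the root to reach all vertices, and $T_{\rm iso}$ is the first time by which every vertex has had a neighbour. In $\mathbb R^d$, $T_{\rm perc}$ is the first time at which the root lies in an infinite component.

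### Previous results

For (S), Gracar and Grauer [5] state that $T_{\rm bc}=O(\log n(\log\log n)^\epsilon)$ with high probability (whp), for every $d\ge 1$ and $\epsilon>0$. They also state that $\mathbb P(T_{\rm perc}>t)\le\exp(-ct^{1/c})$ for an unspecified $c$.

For (G), Peres, Sinclair, Sousi and Stauffer [9] proved
$$\mathbb P(T_{\rm perc}>t)\le\exp(-ct/\log^{3+6/d}t),\qquad T_{\rm bc}=O(\log n(\log\log n)^{3+6/d})\ \text{ whp}.$$
Srinivasan, Dhara and Honnappa [11] recently obtained $c\log n\le T_{\rm bc}\le C\log n(\log\log n)^2$ whp, in our units. Their setting also allows manifolds and bounded drifts. To my knowledge these are the best previous bounds.

### New results

For integer $t$, let $q(t)$ be the probability, in $\mathbb R^d$, that the root has no neighbour during $[0,t)$. Put $I(t)=-\log q(t)$ and $t_n=\min\{t:q(t)\le1/n\}$.

**Theorem 1.** In both models, $T_{\rm bc}/t_n\to1$ and $T_{\rm bc}/T_{\rm iso}\to1$ in probability. The scale $t_n$ is as follows.

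| Case | Broadcast time |
|---|---|
| $d\ge3$ | $t_n\sim\mu^{-1}\log n$, where $\mu=\lim I(t)/t\in(0,\infty)$ |
| $d=2$ | $t_n\sim(2\pi\lambda)^{-1}\log n\,\log\log n$ |
| $d=1,\ \delta>2$ | $t_n\sim\frac{\pi}{8\lambda^2}(\log n)^2$ |
| $d=1,\ \delta\le2$ | $t_n\asymp(\log n)^\delta$ |

Define $\psi(t)=t$ for $d\ge3$, $\psi(t)=t/\log t$ for $d=2$, and $\psi(t)=t^{1/\min(\delta,2)}$ for $d=1$.

**Theorem 2.** In both models, if $d\ge2$, or if $d=1$ and $\delta<2$, then for large $t$
$$e^{-C\psi(t)}\le\mathbb P(T_{\rm perc}>t)\le e^{-c\psi(t)}.$$
If $d=1$ and $\delta\ge2$, then $e^{-C\sqrt t}\le\mathbb P(T_{\rm perc}>t)\le e^{-\sqrt t/(\log t)^C}$.

For $d\ge3$, Theorem 1 sharpens the broadcast bound of [5] to an asymptotic formula. It also shows that this bound, as stated, is false for $d=1$, and for $d=2$ when $\epsilon<1$: at that time some vertex has not yet had a neighbour.

The left side of (1) is itself a kernel of type (S), and both times are monotone in $p$. So our upper bounds hold, up to constants, under Assumption 1 of [5] alone. For (G), the theorems close the logarithmic gaps of [9], and the broadcast gap of [11] in the flat Brownian setting. I do not determine the logarithmic factor in the last case of Theorem 2.

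### Conventions

Throughout, $t$ is a large integer and $c,C$ are positive constants that may change from line to line. An event is *negligible* if its probability is at most $e^{-M\psi(t)}$ for every fixed $M$ and all large $t$. Put
$$g(t)=\sum_{s=1}^t(2\pi s)^{-d/2}.$$

The marked trajectories form a Poisson process with intensity measure $\lambda\mathbf m$. Under $\mathbf m$, the position at a fixed time is Lebesgue distributed. Given that position, the past and the future are independent Brownian motions. An intensity is *admissible* if it is positive in (S), or exceeds $\lambda_c$ in (G).

## 2. Good cubes and the core

Tile space by cubes of side $\ell$, with $Q_0$ centred at the origin. Let $3Q$ be the union of $Q$ and the cubes touching it.

**Lemma 3.** There is $\sigma\in(0,1)$ such that, at any admissible intensity and for all large $\ell$, cubes can be declared *good* or *bad* in the static graph $\mathcal G_0$ with the following properties.

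(a) Goodness of $Q$ depends only on the graph induced on the non-root vertices in $3Q$.

(b) Each good cube contains a distinguished vertex, its *leader*. The leaders of good cubes $Q,Q'$ that share a face are connected within $3Q$.

(c) Any $j$ given cubes are all bad with probability at most $e^{-j\ell^\sigma}$.

(d) With probability at least $\ell^{-C}$, whatever the root's mark, $Q_0$ is good and the root is connected to its leader within $3Q_0$.

*Proof for (G).* We use a theorem of Penrose and Pisztora [8]; see also [7, Chapter 10]. For $\lambda>\lambda_c$, fixed $a\in(0,1/2)$ and large $\ell$, the graph in a cube of side $\ell$ has exactly one component of Euclidean diameter at least $a\ell$, except with probability $e^{-c\ell}$.

Call $Q$ good if the graph in $Q$ has a component of diameter at least $\ell/4$ and the graph in $3Q$ has only one. Choose the leader in such a component of $Q$. Then (a) and (b) hold. Among any $j$ cubes, at least $3^{-d}j$ have disjoint sets $3Q$, so (c) holds with $\sigma=2/3$. The event in (d) occurs whenever $Q_0$ is good and the root's component is infinite. This proves (d).

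*Proof for (S).* We use connectors, as in [5, 6]. Fix $\theta\in(\frac{\delta}{\gamma(1+\delta)},1)$ and $\sigma>0$ with
$$2\sigma<\min\{1-\theta,\ \gamma\theta,\ \gamma\theta(1+\delta)-\delta\}.$$
Put $V=\ell^d$. A vertex is *strong* if its mark is at most $V^{-\theta}$, and a *connector* if its mark exceeds $1/2$. Divide each cube into congruent cells of side between $\ell^{\gamma\theta}/2$ and $\ell^{\gamma\theta}$. A cube is *full* if it contains a strong vertex and each of its cells contains at least $V^{\gamma\theta}/\log V$ connectors. Poisson tail bounds give
$$\mathbb P(Q\text{ is not full})\le e^{-\ell^{2\sigma}}.\tag{2}$$

Suppose $Q$ is full, and $x\in Q$, $y\in3Q$ are strong. By (1), each connector in the cell of $x$ is adjacent to both with probability at least $cV^{\gamma\theta\delta-\delta}$. Hence, given positions and marks,
$$\mathbb P(\text{no connector in }Q\text{ is adjacent to both }x\text{ and }y)\le e^{-\ell^{2\sigma}}.\tag{3}$$

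The leader of any nonempty cube is its vertex of smallest mark. Call $Q$ good if it is full and, for each full cube $Q'$ sharing a face with it, some connector in $Q$ is adjacent to both leaders. Then (a) and (b) hold. The conditions for different cubes involve disjoint sets of edges, so
$$\mathbb P(Q_1,\dots,Q_j\text{ are bad})\le\mathbb E\prod_{i=1}^j\big(\mathbf 1\{Q_i\text{ is not full}\}+2de^{-\ell^{2\sigma}}\big).\tag{4}$$
With (2) this gives (c). The root is adjacent to the leader of $Q_0$ with conditional probability at least $c\ell^{-\delta d}$, which gives (d). ∎

Put $K=3d/\sigma$. Fix an integer $A\ge K+2$, large enough for Lemma 7 below.

In (S), a *hub* is a vertex with mark at most $t^{-K}$, and the *$t$-core* is the set of hubs. In (G), the $t$-core at a given time is the union of the components of Euclidean diameter at least $t^3$. In both models the core shrinks as $t$ grows. A set of vertices is *wide* at a given time if it contains $t^A$ vertices at mutual distances at least $2$.

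**Lemma 4.**

(a) In (S) on $\mathbb R^d$, the expected number of non-root hubs in a set $D$ that lie in finite components of $\mathcal G_k$ is at most $\lambda|D|e^{-t^2}$.

(b) In either model on the torus without the root, let $c\log n\le t\le(\log n)^3$. Whp, for all integers $0\le k<k'\le t^2$, a message held by a core vertex at time $k$ is held by every core vertex at time $k'$.

(c) In (S), set aside a fixed positive fraction of the vertices by independent thinning, and call them the *reserve*. Choose an integer time, and a set that is wide at that time, without using the reserve. Except with probability $e^{-ct^2}$, some vertex of this set is then adjacent to a hub within distance $1$.

*Proof.* Consider (S), and a given hub $x$. Take nested cubes $Q^j\ni x$ of side $2^j\ell$, where $t^{3/\sigma}/2\le\ell\le t^{3/\sigma}$. On the torus, choose $\ell$ so that the last cube is the whole torus.

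The hub $x$ is strong at the first scale. Apply (2) and (3) at every scale. Except with probability $e^{-t^2}$, all the $Q^j$ are full and $x$ is connected to all their leaders. In $\mathbb R^d$ the marks of these leaders tend to $0$, so the component is infinite. On the torus the last leader is the vertex of smallest mark overall. The Mecke formula and a union bound over times give (a), and (b) for (S).

For (b) in (G), choose $\epsilon>0$ so that the graph of radius $1-\epsilon$ is still supercritical. Tile the torus by cubes of side $\asymp\log^2n$. Whp, at every time in $n^{-1}\mathbb Z\cap[0,t^2]$, all cubes are good for both radii, and no vertex moves more than $\epsilon/2$ between consecutive such times. At each of these times the core is the single component containing all the leaders. The large component of the smaller graph is still connected, at radius $1$, at the next time. So consecutive cores share a vertex.

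In (c), the number of suitable reserve hubs dominates a Poisson variable of mean $ct^{A-K}\ge ct^2$. ∎

## 3. Isolation

Two vertices *meet* if they are adjacent at some time in $[0,t)$. Attach to each trajectory its edge variables with the root. Given the root's mark $u$ and path $f$, let $W_t$ be the $\mathbf m$-measure of the vertices that meet the root. Then
$$q(t)=\mathbb Ee^{-\lambda W_t}.$$

In both models $p\ge\alpha$ for $r\le1$, and the upper bound in (1) holds. For (G), take $\alpha=\kappa=1$ and any permitted $\gamma,\delta$. Since $p\le1$, it follows that
$$p(u,v,r)\le C\big((uv)^{-\gamma}r^{-d}\big)^b\qquad(1<b\le\delta).\tag{5}$$
Fix $b_0\in(1,\min\{\delta,1/\gamma\})$.

**Lemma 5.** For $k$ in a finite set $\mathcal K$ of integer times, let $D_k$ be a set of volume $V$. Record each visit of a trajectory to $D_k$ at time $k$ independently, with a fixed probability $a>0$. Let $M$ be the measure of the trajectories with a recorded visit.

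(a) If $\mathcal K=\{0,\dots,t-1\}$, then $M\ge t/((aV)^{-1}+g(t))$.

(b) Let $d=1$ and fix a small $\eta>0$. Suppose $\mathcal K$ contains at least $(1-\eta)J$ terms of a progression $k_0+i\tau$, $0\le i<J$, where $J\to\infty$, $J\tau\sim t$ and $\tau=o(V\sqrt t)$. Then $M\ge(1-2\sqrt\eta)\sqrt{8t/\pi}$ for large $t$.

*Proof.* Give a recorded visit at time $k$ a weight $w_k\ge0$, and integrate the total weight. The Markov property at the first recorded visit gives
$$aV\sum_kw_k\le M\max_k\Big(w_k+aV\sum_{j>k}w_j(2\pi(j-k))^{-d/2}\Big).$$
Taking $w_k=1$ proves (a).

For (b), give the term $k_0+i\tau$ weight $(J-i)^{-1/2}$ if it lies in $\mathcal K$ and $i\le(1-\eta)J$. Give all other times weight $0$. The weights sum to at least $2\sqrt J-2-2\sqrt{2\eta J}$. By convexity, $\sum_{0<i<m}(i(m-i))^{-1/2}\le\pi$ for every $m$. So the maximum is at most
$$(\eta J)^{-1/2}+aV\sqrt{\pi/(2\tau)}.$$
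The first term is of smaller order than the second, and (b) follows. ∎

The constants in the next result are familiar from detection and trapping problems [3, 9]. We need them in the presence of marks and long edges.

**Proposition 6.** We have $I(t)\asymp\psi(t)$. More precisely:

- if $d\ge3$, then $I(t)/t\to\mu\in(0,\infty)$;
- if $d=2$, then $I(t)\sim2\pi\lambda t/\log t$;
- if $d=1$ and $\delta>2$, then $I(t)\sim\lambda\sqrt{8t/\pi}$.

In all cases, for each $\eta>0$ there is $\eta'>0$ such that, for large $t$,
$$I(\lceil(1+\eta)t\rceil)\ge(1+\eta')I(t).\tag{6}$$

*Proof. Lower bounds on $I$.* Apply Lemma 5 to $D_k=B(f(k),1)$, recording a visit when $U^k<\alpha$. This gives $I(t)\ge ct$ for $d\ge3$, and the stated lower asymptotics for $d=1,2$.

For $d=1$ we need a second bound. Suppose $W_k\le R$, where $R\ge1$. The vertices within distance $R$ of the root at time $k$ have measure $2R$. Those among them that have not yet been its neighbours have measure at least $R$. Since the variables $U^k$ are new, $W_{k+1}\ge W_k+\alpha R^{1-\delta}$. Therefore
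$$W_{k+s}\ge\min\{R,\ W_k+\alpha sR^{1-\delta}\}.\tag{7}$$
In particular, $W_t\ge\alpha t^{1/\delta}$.

*Upper bounds on $I$.* Let $r\ge1$. With probability at least $ce^{-Ct/r^2}$, the root has $u\ge1/2$ and stays in $B(0,r)$ until time $t$. On this event, for $R\ge2r$, the trajectories of mark $v$ that meet the root have measure at most
$$S_t(R)+Ctv^{-\gamma b}R^{-d(b-1)}.\tag{8}$$
Here $S_t(R)$ is the expected volume of the Wiener sausage of radius $R$; it accounts for trajectories that enter $B(0,R)$. For the others, note that the trajectories coming within distance $y\ge1$ of the origin during a unit time interval have measure at most $Cy^d$. Apply (5) and sum over dyadic $y\ge R$.

Now integrate (8) over $v$.

- For $d=2$, take $r=\log t$, $b=b_0$, and $R$ a large power of $\log t$. Spitzer's estimate $S_t(1)\sim2\pi t/\log t$ [10] and scaling give $I(t)\le(2\pi\lambda+o(1))t/\log t$.
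- For $d=1$, we have $S_t(R)=2R+\sqrt{8t/\pi}$. Take $r=t^{1/3}$, $b=\delta$ and $R=2r+v^{-\gamma}t^{1/\delta}$. Then $I(t)\le\lambda\sqrt{8t/\pi}+C(t^{1/3}+t^{1/\delta})$.
- For $d\ge3$, taking $b=b_0$ shows that $q(1)>0$. The quantity $W$ is subadditive over consecutive integer time intervals. Independence of the root's increments, followed by Jensen's inequality in $u$, gives $q(jt)\ge q(t)^j$. As $I$ is nondecreasing, $I(t)/t\to\inf_sI(s)/s<\infty$.

These asymptotics imply (6), except when $d=1$ and $\delta\le2$. In that case use (7) with $k=t$, $s=\lceil\eta t\rceil$ and $R=Mt^{1/\delta}$, where $M$ is fixed so that $\lambda R\ge2I(t)$. This gives $q(t+s)\le q(t)^2+q(t)e^{-c\eta t^{1/\delta}}$, which implies (6). ∎

Proposition 6 gives the table in Theorem 1. Since $\mathbb P(T_{\rm perc}>t)\ge q(t+1)$, it also gives the lower bounds in Theorem 2.

Call a vertex *tame* if it moves at most distance $t^2$ from its start during $[0,t]$ and, in (S), is not a hub. If the root is a hub, then $W_t\ge ct^{K\gamma}\ge ct^2$. Consequently
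$$\mathbb E[e^{-\lambda W_t};\text{ the root is tame}]\sim q(t).\tag{9}$$

**Lemma 7.** If $A$ is large, then uniformly over tame roots, the vertices that meet the root and do not stay in $B(0,t^A)$ during $[0,t]$ have measure $o(1)$. The same holds on any torus of side at least $10t^A$.

*Proof.* Let $r$ be a vertex's initial distance from the origin. The trajectories that move more than $\max(r,t^A)/4$ have total measure $o(1)$. Any other trajectory that does not stay in the ball has $r\ge t^A/2$ and remains at distance at least $r/4$ from the root. In (G) it cannot meet the root. In (S), by (5), it does so with probability at most $Ct(t^Kv^{-\gamma}r^{-d})^{b_0}$. The integral of this is $O(t^{1+Kb_0-Ad(b_0-1)})$, which is $o(1)$ for large $A$. ∎

## 4. The percolation time

We create independence by discarding inspected trajectories and thinning the rest. This device appears in [11], for trials in a box around the source. Here we discard only the trajectories in a region that certifies failure, and then wait for a time proportional to the volume of that region.

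Condition on the root's mark and path, and fix $\epsilon\in(0,1)$. A *history* is a finite list $\mathbf h=((k_i,D_i))_i$ of increasing integer times and bounded Borel sets. A later integer time $k$ is *allowed* after $\mathbf h$ if, for a Brownian motion $\xi$,
$$\sup_x\sum_i\mathbb P_x(\xi_{k-k_i}\in D_i)\le\epsilon.\tag{10}$$

**Lemma 8.** On one probability space, for all histories $\mathbf h$ and allowed times $k$, there are induced subgraphs $H(\mathbf h,k)\subseteq\mathcal G_k$ containing the root, with the following properties.

(a) Each is distributed as the static graph of intensity $(1-\epsilon)\lambda$, with the root at its current position.

(b) Fix a history in which each $k_j$ is allowed after the preceding part $\mathbf h_{<j}$. Then the restrictions of $H(\mathbf h_{<j},k_j)$ to the root and the vertices in $D_j$ are independent over $j$.

*Proof.* Give each vertex an independent uniform label. Let $\phi(x)$ be the probability that a trajectory at $x$ at time $k$ was in $D_i$ at time $k_i$ for some $i$. By (10), $\phi\le\epsilon$.

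Keep a vertex at $x$ if it made no such visit and its label is at most $(1-\epsilon)/(1-\phi(x))$. The retained vertices are Poisson with intensity $(1-\epsilon)\lambda$, which proves (a). The restrictions in (b) use the Poisson points in disjoint sets of labelled trajectories, and edge variables with different time indices. ∎

**Lemma 9.** Let $(E_w)$ be countably many events for the static rooted graph of intensity $(1-\epsilon)\lambda$. Suppose $E_w$ depends only on the graph induced on the root and the vertices in a bounded set $D_w$, with $|D_w|\ge1$. Suppose also that, for some $a>0$ and every mark of the root,
$$\sum_w\mathbb P(E_w)e^{a|D_w|}\le1.\tag{11}$$
Then, except with probability $\exp\big(-at/(1+g(t)/\epsilon)\big)$, there is an integer $k\le t$ at which $\mathcal G_k$, seen from the root, has an induced rooted subgraph in which no $E_w$ occurs.

*Proof.* To a word $w_1w_2\cdots$ associate the times
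$$k_1=0,\qquad k_{j+1}=k_j+\lceil|D_{w_j}|g(t)/\epsilon\rceil,$$
and the regions $f(k_j)+D_{w_j}$. Every time $k_j\le t$ is allowed, because
$$\sum_{i<j}\frac{|D_{w_i}|}{(2\pi(k_j-k_i))^{d/2}}\le\frac{\epsilon}{g(t)}\sum_{i<j}\ \sum_{k_i\le k<k_{i+1}}\frac1{(2\pi(k_j-k))^{d/2}}\le\epsilon.$$

Call a word of length $J$ *complete* if $k_J\le t<k_{J+1}$. A complete word satisfies $\sum_j|D_{w_j}|\ge t/(1+g(t)/\epsilon)$.

If the conclusion fails, we can successively choose letters $w_j$ such that $E_{w_j}$ occurs in $H(\mathbf h_{<j},k_j)$, until the word is complete. By Lemma 8, the probability of failure is at most
$$\sum_{\text{complete}}\prod_j\mathbb P(E_{w_j})\le e^{-at/(1+g(t)/\epsilon)}\sum_{\text{complete}}\prod_j\mathbb P(E_{w_j})e^{a|D_{w_j}|}.$$
No complete word is a proper prefix of another. So the last sum is at most $1$ by (11). ∎

### Proof of Theorem 2 for $d\ge2$

Choose $\epsilon$ so that $(1-\epsilon)\lambda$ is admissible. Consider a two-dimensional layer of cubes through $Q_0$. Use the following events:

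- the event in Lemma 3(d) fails;
- a given $*$-connected circuit of cubes around $Q_0$ is entirely bad.

If none occurs, planar duality gives an infinite face-connected path of good cubes from $Q_0$. The root's component is then infinite.

There are at most $C^j$ circuits of length $j$. So the sum in (11) is at most
$$(1-\ell^{-C})e^{a(3\ell)^d}+\sum_{j\ge1}\big(Ce^{-\ell^\sigma+a(3\ell)^d}\big)^j.$$
This is less than $1$ if we first fix $\ell$ large and then $a$ small. Since $t/g(t)\asymp\psi(t)$, Lemma 9 gives the result. ∎

### Proof of Theorem 2 for $d=1$

Put half the vertices in reserve and work with the others. It suffices to find an integer time $k\le t$ at which the root is connected to a wide set within distance $t^C$ of it. Lemma 4(c) and (a) then place the root in an infinite component, except with probability $e^{-ct^2}$.

**Case $\delta\ge2$.** Take $\ell=(\log t)^{3/\sigma}$. Apply Lemma 9 with $\epsilon=1/2$. The events are the failure of the event in Lemma 3(d), and the badness of each of the first $2t^A$ cubes to the right of $Q_0$. Their probabilities sum to at most $1-\ell^{-C}/2$, and each region has length $3\ell$. So (11) holds with $a=\ell^{-C-1}/6$. As $g(t)\asymp\sqrt t$, the bound follows.

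**Case $\delta<2$.** Here $\ell$ is a large constant. First fix an integer time and condition on positions and marks.

Call a full cube *active* if its leader has at least $c\ell^{\gamma\theta}/\log\ell$ neighbours in the cube. For small $c$, a full cube is active with probability tending to $1$ as $\ell\to\infty$. Two active cubes are *linked* if the leader of the left one is adjacent to one of these neighbours in the right one. Given the edges inside cubes, links are independent. Within an interval of $L$ cubes, each link has probability at least
$$1-\exp(-\beta L^{-\delta}),\qquad\beta=c\ell^{\gamma\theta(1+\delta)-\delta}/\log\ell.$$

Define the *main cluster* of a dyadic interval of cubes recursively. For a single cube it is that cube if active, and empty otherwise. For a longer interval, merge the main clusters of its two halves if some link joins them, and otherwise keep the larger.

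If the interval has $L$ cubes and the smaller cluster has size $x$, the expected number of cubes lost at this step is at most
$$x\exp(-\beta x^2L^{-\delta})\le\beta^{-1/2}L^{\delta/2}.$$
Since $\delta<2$, the total expected loss in a dyadic interval of $R$ cubes is at most $CR\beta^{-1/2}$. Hence, if half its cubes are full, its main cluster has at least $R/4$ cubes with probability tending to $1$ as $\ell\to\infty$, uniformly in $R$.

Fix $1<b<1/(\delta-1)$ and $i_*$ with $b^{i_*}/\delta>A$. For $0\le i\le i_*$, let $R_i$ be the least power of two above $t^{b^i/\delta}$. At each integer time, centre the tiling at the root, and let $J_i$ consist of the cubes with indices in $[R_i,2R_i)$. Except with probability $Cte^{-cR_0}$, at least half the cubes of every $J_i$ are full at every integer time up to $t$. Condition on trajectories with this property.

For large $\ell$, at each integer time, with probability at least $1/2$, every $J_i$ has a main cluster of size at least $R_i/4$. Consecutive such clusters are linked with probability at least $1-\exp(-cR_iR_{i+1}^{1-\delta})=1-o(1)$. The root is adjacent to a leader of the first cluster with probability at least $cR_0^{1-\delta}$. The leaders of the last cluster form a wide set.

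These trials are conditionally independent at different integer times. They all fail with probability at most $\exp(-ctR_0^{1-\delta})\le\exp(-ct^{1/\delta})$. ∎

## 5. Escape to the core

In $\mathbb R^d$, say that a message *escapes* if it is held by a vertex of the $t$-core at an integer time, and all vertices used lie in $B(0,t^{A+3})$ when they are used. In (G), this includes a path witnessing the diameter of the component.

The next proposition says that isolation is essentially the cheapest way to prevent escape.

**Proposition 10.** For every $\eta\in(0,1)$ and all large $t$, a message from the root escapes by time $(1+\eta)t$ with probability at least $1-q(t)^{1-\eta}$.

Except when $d=1$ and $\delta>2$, we deduce this from the following lemma.

**Lemma 11.** Suppose $d\ge2$, or $d=1$ and $\delta\le2$. Fix $\epsilon,\eta\in(0,1)$. Replace the root by $N=\lceil\epsilon\psi(t)\rceil$ informed vertices, called *messengers*, with arbitrary marks and arbitrary starting points in $B(0,t^A)$. Then failure to escape by time $\eta t$ is negligible, uniformly in these choices.

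In (S) we put half the vertices in reserve. By Lemma 4(c), it is then enough to inform a wide set.

### 5.1 Proof of Lemma 11 for $d\ge2$

Put
$$h=\lceil\log t\rceil,\qquad m=\lceil\sqrt{\log t}\,\rceil,\qquad\rho=\frac{\sqrt t}{\log t},\qquad\tau=\Big\lceil\frac{\sqrt m\,h\,t}{\psi(t)}\Big\rceil.$$
An *animal* is a $*$-connected set of $h$ cubes in $[-t^{A+1},t^{A+1}]^d$. There are at most $e^{C_0h}$ animals, with $C_0$ independent of $\ell\ge2$. We use Lemma 8 without a root, with a thinning that leaves an admissible intensity. Fix $\ell$ large, with $\ell^\sigma\ge C_0+1$.

An *obstacle* is a family of $m$ animals at mutual distances at least $\rho$, all of whose cubes are bad. Its region is the union of the corresponding sets $3Q$.

**Step 1: many times have no obstacle.** Go through the $M\asymp t/\tau$ multiples $k$ of $\tau$ in $[\eta t/2,\eta t]$, starting with the empty history $\mathbf h$. If $H(\mathbf h,k)$ has an obstacle, append $k$ and the region of one obstacle to $\mathbf h$. Otherwise call $k$ *clear*.

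We check (10). A point is within distance $\rho/3$ of at most one of the $m$ parts of a region $D$. Therefore
$$\mathbb P_x(\xi_s\in D)\le Ch\big(s^{-d/2}+m(\rho^2+s)^{-d/2}\big).$$
The sum over multiples $s\le t$ of $\tau$ is at most
$$\frac{Ch}{\tau}\sum_{s=1}^t\big(s^{-d/2}+m(\rho^2+s)^{-d/2}\big)\le\frac{Cht}{\tau\psi(t)}=o(1).$$
For $d=2$ we used $m\log(1+t/\rho^2)=o(\log t)$. So all times are allowed.

Take a union bound over histories, using Lemmas 8 and 3(c). Fewer than $M/2$ times are clear with probability at most
$$2^Me^{-hmM/2}\le e^{-c\sqrt m\,\psi(t)},$$
which is negligible.

**Step 2: geometry at a clear time.** At a clear time $k$, a maximal $\rho$-separated family of bad animals has fewer than $m$ members. So there is a set $Y_k\subset\mathbb R$, of measure at most $Cm\rho=o(\sqrt t)$, containing the $2\ell h$-neighbourhood of the second coordinates of all bad animals.

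Let $x\in B(0,2t^A)$ with $x_2\notin Y_k$. Consider the planar rectangle of $3t^A\times h$ cubes, in the first two coordinate directions, whose corner cube contains $x$. It contains no bad animal, so it has no bad $*$-crossing from top to bottom. By duality it has a face-connected good crossing from left to right.

The leaders of this crossing form a connected wide set of diameter at least $t^3$, which we call a *chain*. One vertex of the chain is within distance $Ch$ of $x$.

**Step 3: a messenger finds a chain.** Condition on the Poisson system, including its edges and labels, with at least $M/2$ clear times. Select $\lfloor\sqrt t\rfloor$ clear times that are more than $h^2$ apart.

Call a messenger *ready* for a selected time $k$ if, at time $k-h^2$, it is in $B(0,2t^A)$ and its second coordinate is outside $Y_k$. Its coordinates have variance of order $t$, so it is ready with probability $1-o(1)$. By Markov's inequality, with probability $1-o(1)$ it is ready for at least half the selected times.

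Whenever it is ready, it has conditional probability at least $ch^{-d}$ of being within distance $1$ of a chain vertex at time $k$ and adjacent to it. So it misses all chains with probability at most
$$o(1)+(1-ch^{-d})^{\lfloor\sqrt t\rfloor/2}=o(1).$$
The messengers are conditionally independent. They all miss with probability $o(1)^N$, which is negligible. ∎

### 5.2 Proof of Lemma 11 for $d=1$, $\delta\le2$

We use a hierarchical relay, in the spirit of [1, 2]. Put $h=\lceil\psi(t)\log t\rceil$, $m=\lceil t^{1/8}\rceil$ and $i_*=8A+1$.

Take an interval centred at the origin made of $m^{i_*}$ blocks of length $L=8h/\lambda$. Group the blocks into nested intervals, with $m^i$ blocks in an interval of level $i$. Call a vertex *slow* if it stays within distance $L$ of its start until time $t$. This has probability $1-o(1)$.

Outside a negligible event, at least $N/2$ messengers are slow, and each block contains the starting points of $h$ slow non-reserve Poisson vertices. Choose exactly $h$ in each block and call them its *residents*. Condition on all trajectories.

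Let $R_i=3\cdot2^i-1$, so that $R_{i+1}=2R_i+1$. Divide $[0,\eta t]$ into $R_{i_*}$ rounds of equal length. Two slow vertices starting in the same interval of level $i$ remain within distance $3Lm^i$. By (1), they are adjacent at an integer time of a given round with probability at least $\beta m^{-2i}$, where $\beta=c/\log^2t$. These events are independent over pairs and rounds. Put $a_0=\lceil2/\beta\rceil$.

**Claim.** For each $i\le i_*$ there is $c_i>0$ with the following property. Suppose $a$ informed slow vertices start in an interval $J$ of level $i$, where $1\le a\le a_0$. Use only these vertices and the residents of $J$. After $R_i$ rounds, at least half the residents of each block of $J$ are informed, except with probability $e^{-c_ia\beta h}$.

For $i=0$, the first round informs each uninformed resident independently with probability at least $1-e^{-a\beta}\ge a\beta/4$. So at least $a_0$ residents are informed, except with probability $e^{-ca\beta h}$. The second round informs each remaining resident with probability at least $1-e^{-2}$. So half are informed, except with probability $e^{-ch}$. Since $a\beta\le3$, the claim holds.

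Now let $J$ have level $i+1$. Apply the claim separately in its $m$ subintervals. By independence, one of them succeeds, except with probability $e^{-c_ia\beta h}$.

In the next round, each uninformed resident of $J$ is informed independently with probability at least
$$1-\exp(-\tfrac12\beta hm^{-i-2})\ge\tfrac12m^{-i},$$
because $\beta h/m^2\to\infty$. So every subinterval has $a_0$ informed residents, except with probability $me^{-ch}$. Apply the claim again in each subinterval. The total failure probability is at most
$$e^{-c_ia\beta h}+me^{-ch}+me^{-c_ia_0\beta h}\le e^{-c_{i+1}a\beta h},$$
since $\beta h/\log m\to\infty$. This proves the claim.

Take $i=i_*$ and $a=a_0\le N/2$. The failure probability is at most $e^{-ch}$, which is negligible. One informed resident from every fourth block gives a wide set. ∎

### 5.3 Proposition 10 from Lemma 11

A root that is a hub has already escaped, and moving more than $t^2$ is negligible. So condition on a tame root.

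Let $\Gamma$ be the set of trajectories, with their edge variables to the root, that meet the root and stay in $B(0,t^A)$ until time $t$. By Lemma 7, $\mathbf m(\Gamma)\ge W_t-1$. By restricting the mark to an interval, choose $\Gamma'\subseteq\Gamma$ with
$$\lambda\mathbf m(\Gamma')=\min\{\lambda\mathbf m(\Gamma),I(t)\}.$$

Let $Z$ be the number of Poisson vertices in $\Gamma'$, and let $N=\lceil\epsilon\psi(t)\rceil$. Given the root,
$$\mathbb P(Z<N)\le\epsilon^{-N}\mathbb E\epsilon^Z=\epsilon^{-N}e^{-(1-\epsilon)\lambda\mathbf m(\Gamma')}.$$
Also $e^{-\lambda\mathbf m(\Gamma')}\le e^{\lambda}e^{-\lambda W_t}+q(t)$. Averaging over tame roots and using Jensen's inequality, we obtain
$$\mathbb P(Z<N,\text{ the root is tame})\le\epsilon^{-N}(Cq(t))^{1-\epsilon}\le q(t)^{1-\eta/2}.$$
The last step holds for small fixed $\epsilon$, because $I\asymp\psi$.

If $Z\ge N$, use $N$ of these vertices as messengers from time $t$ onward. Their future increments are independent Brownian motions. The vertices outside $\Gamma'$ are independent of them, and have the law of the full Poisson system conditioned to have no point in $\Gamma'$.

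This conditioning event has probability at least $q(t)\ge e^{-C\psi(t)}$. So the failure event of Lemma 11 remains negligible under it. ∎

### 5.4 Proposition 10 for $d=1$, $\delta>2$

Fix a small $\epsilon>0$. Put a fraction $\epsilon$ of the vertices in reserve and work with the rest, of intensity $\lambda'=(1-\epsilon)\lambda$. By Lemma 4(c) and Proposition 6, it suffices to inform a wide set by time $t$, except with probability
$$\exp\big(-\lambda'(1-2\sqrt\epsilon)\sqrt{8t/\pi}+o(\sqrt t)\big).\tag{12}$$
Cover the window $[-t^{A+2},t^{A+2}]$ by cubes $Q_z$ of side $\ell=(\log t)^{3/\sigma}$.

**Step 1: there are often no empty cubes.** Call an integer time $k<t$ *open* if every cube of the window is nonempty. Put $\tau=\lceil\sqrt t\log^2t\rceil$ and $J=\lfloor t/\tau\rfloor$.

Suppose fewer than $\epsilon t/2$ times are open. Then some progression $k_0+i\tau$, $0\le i<J$, with $k_0<\tau$, has at least $(1-\epsilon)J$ terms that are not open. There are $e^{O(J\log t)}=e^{o(\sqrt t)}$ ways to choose these terms and one empty cube for each. Apply Lemma 5(b) with $a=1$ and $V=\ell$. It shows that the probability of fewer than $\epsilon t/2$ open times is bounded by (12).

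**Step 2: few places are ever bad.** Let $S$ be the union of the cubes of the window that are bad at some integer time before $t$. Put $D=\lceil t^{0.6}\rceil$ and $\Delta=t^{0.1}$.

Fix $D$ cubes at mutual distances at least $\Delta$, and an integer time for each. The Brownian transition density at displacement $y$ is at most $1/|y|$ at all times. So a trajectory that visits one of these cubes at its time, at any given point, visits another at its time with probability at most $C\ell\Delta^{-1}\log t\le1/2$.

The trajectories making exactly one such visit therefore give independent Poisson processes in these cubes, of intensity at least $\lambda'/2$. Fullness is an increasing property, and (4) also holds for cubes observed at different integer times. So all $D$ cubes are bad at their times with probability at most $e^{-D\ell^\sigma}$.

There are at most $t^{CD}$ choices of cubes and times. Thus, outside a negligible event, $S$ contains no such family of $D$ cubes. The $2\ell$-neighbourhood of $S$ then lies in a set $\widehat S$ that is a union of $D$ intervals of length $3\Delta$, centred at cube centres.

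There are at most $t^{CD}$ possible sets $\widehat S$. For each, define a nondecreasing function $\Phi$ by
$$\Phi'(x)=\big(1-\operatorname{dist}(x,\widehat S)/\Delta\big)_+.$$
Its total increase is at most $5D\Delta$, and $\Phi'$ is $1/\Delta$-Lipschitz.

**Step 3: follow one copy of the message.** A token starts at the root and moves with the vertex carrying it. Let $X_k\in Q_z$ be its position at an integer time $k<t$. If $k$ is open, $|X_k|\le t^{A+2}/2$, and the token has not yet finished, it makes an *attempt*.

The attempt *succeeds* if the carrier is adjacent to the leader of $Q_{z+2}$, and the token then passes to that leader. If that cube is good, the token continues to the right along the leaders of consecutive good cubes. It stops when the next cube is bad or when it has visited $2t^A$ leaders. In the latter case it has *finished*, and a wide set is informed.

Let $Y_k\ge X_k$ be its position after these moves. The carrier is chosen using only the past and the present. So $\zeta_k=X_{k+1}-Y_k$ is a standard Gaussian independent of everything up to time $k$. Outside a negligible event, the following statements hold.

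1. $\sum_{k<t}\zeta_k^2\le2t$.
2. For every possible $\widehat S$, we have $|\sum_{k<t}\Phi'(Y_k)\zeta_k|\le t^{0.9}$. By the exponential martingale inequality, this fails with probability at most $2t^{CD}e^{-t^{0.8}/2}$.
3. If there are at least $\epsilon t/2$ attempts, there are at least $ct\ell^{-\delta}$ successes. Indeed, each attempt succeeds with conditional probability at least $\alpha(3\ell)^{-\delta}$.

Assume these statements and the conclusions of Steps 1 and 2, and suppose the token never finishes. By statement 1, it travels at most $2t+C\ell t^{A+1}<t^{A+2}/2$. So it makes an attempt at every open time, and statement 3 applies.

Each success moves the token at least $\ell$ to the right and leaves it within $\ell$ of $S$. For the set $\widehat S$ of Step 2, this increases $\Phi$ by at least $1$. On the other hand,
$$\Phi(X_{k+1})-\Phi(Y_k)\ge\Phi'(Y_k)\zeta_k-\zeta_k^2/(2\Delta).$$
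Summing over $k$, the number of successes is at most
$$5D\Delta+t^{0.9}+t/\Delta\le3t^{0.9}.$$
This contradicts statement 3. So the token finishes, which proves (12). ∎

## 6. Proof of Theorem 1

By translation invariance we may place the root uniformly on the torus. Adding such a vertex changes the law of the Poisson system by $o(1)$ in total variation. So statements that hold whp without the root also hold whp with it. Fix $\eta\in(0,1/2)$.

**Lower bound.** Let $t=\lfloor(1-\eta)t_n\rfloor$. For large $n$ we have $\lceil(1+\eta)t\rceil<t_n$, so (6) gives $nq(t)\ge n^c$.

In the system without the root, let $Z$ count the tame vertices that are isolated throughout $[0,t)$. By Lemma 7, the values of $W_t$ on the torus and in $\mathbb R^d$ differ by $o(1)$, uniformly over tame vertices. The Mecke formula and (9) give
$$\mathbb EZ\sim\lambda nq(t).$$

Consider two tame vertices that start more than $2t^A$ apart. By Lemma 7, the trajectories meeting both have measure $o(1)$. Such pairs therefore contribute at most $(1+o(1))(\mathbb EZ)^2$ to $\mathbb E[Z(Z-1)]$. Closer pairs contribute at most $Ct^{Ad}\mathbb EZ=o((\mathbb EZ)^2)$.

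By Chebyshev's inequality, $Z\ge2$ whp. Hence, whp,
$$T_{\rm bc}\ge T_{\rm iso}\ge\lfloor(1-\eta)t_n\rfloor.$$

**Upper bound.** For $t\asymp t_n$, Proposition 10 also holds on the torus, with an additional error $o(1/n)$. To see this, couple the two spaces so that the vertices staying in $B(0,n^{1/d}/4)$ until time $2t$ agree. In $\mathbb R^d$, the probability that any other vertex visits $B(0,t^{A+3})$ by that time is $o(1/n)$.

Put $t'=\lceil\eta t_n\rceil$ and $s_0=2t'+1$. By Proposition 10, whp the message reaches the $t'$-core before time $s_0$. By Lemma 4(b), whp the whole $t'$-core is informed at every integer time in $[s_0,(t')^2]$.

Now put
$$t=\lceil(1+\eta)t_n\rceil,\qquad T=s_0+\lceil(1+\eta)t\rceil+1.$$
By (6), $q(t)\le n^{-1-\eta'}$. Choose $\eta_1\in(0,\eta]$ with $(1-\eta_1)(1+\eta')>1$.

Reverse time from $T$ in the system without the root: use the positions at time $T-s$ and the edge variables $U^{T-1-k}$. The reversed system has the original law. Apply Proposition 10 with $\eta_1$, together with the Mecke formula. The expected number of vertices from which a message fails to reach the $t$-core by reversed time $(1+\eta)t$ is at most
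$$\lambda n\big(q(t)^{1-\eta_1}+o(1/n)\big)=o(1).$$

Read the resulting paths forwards. In (S), an edge used at an integer reversed time is almost surely present on a short interval just before the corresponding real time. This is because the monotone function $p(u,v,\cdot)$ is continuous outside a countable set. Moving these times slightly earlier preserves their order. In (G) no adjustment is needed.

Thus whp every vertex can be reached from the $t$-core during $(s_0,T]$. The $t$-core is contained in the $t'$-core, which is informed, since $T\le(t')^2$. Hence $T_{\rm bc}\le T\le(1+6\eta)t_n$ whp. As $\eta$ was arbitrary, Theorem 1 follows. ∎
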